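# A short proof of White's theorem on augmentation ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** White proved that the augmentation ideal of $L^1(G)$ is finitely generated as a left ideal only when the locally compact group $G$ is finite. We prove this by one compactness argument and two explicit limits. We also give a short proof of a criterion for arbitrary weights on arbitrary monoids. It contains White's companion theorems on pseudo-finite monoids and on radial weights.

## 1. Introduction

A left ideal $I$ of an algebra $A$ is *finitely generated* if $I=A^\sharp f_1+\dots+A^\sharp f_n$ for some $f_1,\dots,f_n\in I$. Here $A^\sharp$ is $A$ with an identity adjoined if it has none. No closure is taken.

Let $G$ be a locally compact group with identity $e$ and left Haar measure $m$. The *augmentation ideal* of $L^1(G)$ is
$$L^1_0(G)=\Big\{f\in L^1(G):\int_G f\,dm=0\Big\}.$$

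**Theorem A** (White [1, Corollary 1.6]). *For every locally compact group $G$, the left ideal $L^1_0(G)$ of $L^1(G)$ is finitely generated if and only if $G$ is finite.*

White's motivation was the conjecture of Dales and Żelazko [4] that a unital Banach algebra is finite-dimensional if all its maximal left ideals are finitely generated.

### Previous work

The simplest earlier proof that I know is White's. It consists of two separate arguments.

* For non-discrete $G$, he moves the generators into a dense left ideal of continuous functions, using a perturbation lemma and two density lemmas. To show that this ideal is proper, he uses the theorem that a non-discrete locally compact group is not extremally disconnected [1, 2.1–2.4, 3.1, 3.2].
* For discrete $G$, he uses the closed range theorem to show that a finitely generated augmentation ideal of the measure algebra $M(G)$ is weak\*-closed. He then identifies weak\*-closed left ideals with translation-invariant subspaces of $C_0(G)$, and rules out one-dimensional invariant subspaces when $G$ is not compact [1, 3.3–3.5].

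He later extended the second argument to closed left ideals of finite codimension [2, §3]. By further arguments, he characterised finite generation of the augmentation ideal for unweighted monoids and for radial weights on finitely generated groups [1, §§4–6]. Some non-radial weights are treated in [1, §§6–7] and [3].

### What is new

Section 2 is a complete proof of Theorem A. The link between finite generation and weak\*-closedness in $M(G)$ is White's idea. The new step is to apply it to $L^1_0(G)$ itself, for every $G$, and to test it on two explicit bounded nets. This removes the separate non-discrete argument, the closed range theorem and the analysis of invariant subspaces. Beyond basic properties of convolution, we use only the open mapping and Banach–Alaoglu theorems.

The later sections are not needed for Theorem A. Section 3 shows that the same argument gives both of the more general theorems from which White deduces it. Section 4 proves a criterion, Theorem B, which appears to be new and which yields his theorems on monoids and radial weights. No result of [1–3] is used in any proof.

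## 2. Proof of Theorem A

Regard $L^1(G)$ as a subspace of $M(G)=C_0(G)^*$, so that $L^1(G)^\sharp=L^1(G)+\mathbb C\delta_e$. We use two textbook facts about convolution (see [5, §§19–20]).

1. $L^1(G)$ is a closed ideal of $M(G)$, and $(\mu*\nu)(G)=\mu(G)\nu(G)$. Hence $L^1_0(G)$ is a norm-closed left ideal of $M(G)$.
2. For fixed $\nu\in M(G)$, the map $\mu\mapsto\mu*\nu$ is weak\*-continuous. It is the adjoint of the operator $\varphi\mapsto\int\varphi(\,\cdot\,t)\,d\nu(t)$ on $C_0(G)$.

*Proof of Theorem A.* Put $I=L^1_0(G)$. If $G$ is finite, then $I$ is finite-dimensional, hence finitely generated.

Conversely, let $f_1,\dots,f_n$ generate $I$. Then $(\mu_i)\mapsto\sum_i\mu_i*f_i$ is a bounded linear map of $M(G)^n$ onto $I$. By the open mapping theorem, for some $C$ the set
$$K=\Big\{\sum_{i=1}^n\mu_i*f_i:\ \mu_i\in M(G),\ \|\mu_i\|\le C\Big\}\tag{1}$$
contains every element of $I$ of norm at most $2$. This set lies in $I$, and it is weak\*-compact by Banach–Alaoglu and fact 2. Therefore
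$$I\text{ contains every weak* limit of elements of }I\text{ of norm at most }2.\tag{2}$$

For a compact neighbourhood $V$ of $e$, put $p_V=1_V/m(V)$. Fix one such neighbourhood $U$. As $V$ shrinks to $e$,
$$p_V-p_U\longrightarrow\delta_e-p_U\quad\text{weak*}.$$
By (2), $\delta_e\in L^1(G)$. So all points have the same positive Haar measure. Thus every $\delta_t$ lies in $L^1(G)$, and every compact set is finite.

If $G$ contained distinct points $t_1,t_2,\dots$, they would therefore eventually leave every compact set, giving
$$\delta_e-\delta_{t_k}\longrightarrow\delta_e\quad\text{weak*}.$$
By (2), $\delta_e\in I$. This is false, since $\delta_e$ has total mass $1$. So $G$ is finite. ∎

## 3. Two further consequences of the argument

A *weight* on a monoid is a function $\omega\ge1$ with $\omega(e)=1$ and $\omega(st)\le\omega(s)\omega(t)$. On a locally compact group, a weight is also required to be Borel and bounded on compact sets. The convolution algebra $L^1(G,\omega)$ has norm $\|f\|_\omega=\int|f|\omega\,dm$.

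The following recovers Theorems 3.5 and 3.2 of [1]. In (b) the ideal need not be closed.

**Proposition.** *Let $G$ be a locally compact group.*

*(a) The left ideal $M_0(G)=\{\mu:\mu(G)=0\}$ of $M(G)$ is finitely generated if and only if $G$ is compact.*

*(b) Let $\omega$ be a weight on $G$. If $L^1(G,\omega)$ has a finitely generated left ideal that is maximal or has finite codimension, then $G$ is discrete.*

*Proof.* (a) If $G$ is compact, normalise $m$ so that $m(G)=1$. Then $\mu*m=\mu(G)m$, so $\mu=\mu*(\delta_e-m)$ for all $\mu\in M_0(G)$. Thus $\delta_e-m$ generates $M_0(G)$.

If $M_0(G)$ is finitely generated, the proof of (2) applies unchanged to $I=M_0(G)$. If $G$ were not compact, then $\delta_e-\delta_t\to\delta_e$ weak\* as $t\to\infty$, contradicting (2).

(b) Put $A=L^1(G,\omega)$. Adding finitely many elements to the generators of the ideal gives $A=\sum_{i=1}^nA^\sharp*f_i$ with $f_i\in A$. The functions $p_V$ with $V\subset U$ satisfy $\|p_V\|_\omega\le\sup_U\omega$, and $A^\sharp$ embeds continuously in $M(G)$. So, by the open mapping theorem, they all lie in one set $K$ of the form (1). This set is weak\*-compact and lies in $L^1(G)$. Hence $\delta_e=\lim p_V$ lies in $L^1(G)$. As before, compact sets are finite, so $G$ is discrete. ∎

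## 4. Monoids and weights

Let $S$ be a monoid with identity $e$, and let $\omega$ be a weight on $S$. The convolution algebra $\ell^1(S,\omega)$ has norm $\|f\|_\omega=\sum_s|f(s)|\omega(s)$. Its augmentation ideal is $\ell^1_0(S,\omega)=\{f:\sum_sf(s)=0\}$.

Given $X\subset S$, form an undirected graph with vertex set $S$ as follows. For each $(s,x)\in S\times X$, join $s$ to $sx$ by an edge of length $\omega(s)$. Let $d_X(u,v)\in[0,\infty]$ be the infimum of the lengths of paths from $u$ to $v$. Left multiplication by $s$ sends paths to paths and multiplies lengths by at most $\omega(s)$. Hence
$$d_X(s,st)\le\omega(s)\,d_X(e,t)\qquad(s,t\in S).\tag{3}$$

**Theorem B.** *The left ideal $\ell^1_0(S,\omega)$ is finitely generated if and only if, for some finite $X\subset S$,*
$$\sup_{u\in S}\frac{d_X(e,u)}{\omega(u)}<\infty.$$

Sufficiency is White's telescoping argument from [1, §6] and [3]. For necessity we test against a truncated distance function, as in the easy half of Kantorovich–Rubinstein duality.

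*Proof. Sufficiency.* Choose $C$ such that each $u$ is joined to $e$ by a path of length at most $C\omega(u)$. Since $\delta_{sx}-\delta_s=\delta_s*(\delta_x-\delta_e)$, telescoping along this path gives
$$\delta_u-\delta_e=\sum_{x\in X}a_{u,x}*(\delta_x-\delta_e),\qquad\sum_{x\in X}\|a_{u,x}\|_\omega\le C\omega(u).$$
For $f\in\ell^1_0(S,\omega)$ we therefore have
$$f=\sum_uf(u)(\delta_u-\delta_e)=\sum_{x\in X}\Big(\sum_uf(u)a_{u,x}\Big)*(\delta_x-\delta_e),$$
where the series converge absolutely in $\ell^1(S,\omega)$. So the elements $\delta_x-\delta_e$ with $x\in X$ generate the ideal.

*Necessity.* Let $f_1,\dots,f_n$ be generators, scaled so that $\|f_i\|_\omega\le1$. Since $\|\delta_u-\delta_e\|_\omega\le2\omega(u)$, the open mapping theorem gives $C>0$ such that for every $u$ we can write
$$\delta_u-\delta_e=\sum_ia_{u,i}*f_i,\qquad\sum_i\|a_{u,i}\|_\omega\le C\omega(u).\tag{4}$$
Choose a finite set $X$ with $\sum_{t\notin X}|f_i(t)|\omega(t)\le1/(2C)$ for every $i$. Fix $R>0$ and put
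$$\varphi(u)=\min\{d_X(e,u),R\},\qquad L=\sup_u\frac{\varphi(u)}{\omega(u)}\le R.$$
The triangle inequality for $\min\{d_X,R\}$, together with (3) and $\omega\ge1$, gives
$$|\varphi(st)-\varphi(s)|\le\min\{d_X(s,st),R\}\le\omega(s)\varphi(t).$$
Also $\varphi(e)=0$, $\varphi\le1$ on $X$, and $\varphi\le L\omega$ everywhere. Pair (4) with the bounded function $\varphi$ and use $\sum_tf_i(t)=0$. This gives
$$\begin{aligned}
\varphi(u)&=\sum_i\sum_{s,t}a_{u,i}(s)f_i(t)\big(\varphi(st)-\varphi(s)\big)\\
&\le\sum_i\|a_{u,i}\|_\omega\sum_t|f_i(t)|\varphi(t)\\
&\le C\omega(u)\Big(1+\frac{L}{2C}\Big).
\end{aligned}$$
Thus $L\le C+L/2$, so $L\le2C$. Letting $R\to\infty$ gives $d_X(e,u)\le2C\omega(u)$ for every $u$. ∎

White calls $S$ *pseudo-finite* if there are a finite set $X$ and an integer $N$ such that every element can be joined to $e$ in at most $N$ steps. Each step has the form $s\to sx$ or $sx\to s$ with $x\in X$.

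**Corollary 1** ([1, Theorem 1.7]). *The left ideal $\ell^1_0(S)$ is finitely generated if and only if $S$ is pseudo-finite.*

*Proof.* This is Theorem B with $\omega=1$. ∎

A sequence $(\tau_n)_{n\ge1}$ in $[1,\infty)$ is *tail-preserving* if, for all complex sequences $(z_n)$,
$$\sum_{n\ge1}\tau_n|z_n|<\infty\quad\Longrightarrow\quad\sum_{n\ge1}\tau_n\Big|\sum_{j>n}z_j\Big|<\infty.$$

**Corollary 2** ([1, Theorem 1.8 and Proposition 5.2]). *Let $G$ be an infinite group with a finite symmetric generating set $Y$ and word length $|\cdot|$. Let $\omega(u)=\tau_{|u|}$ be a weight, and put $T_n=\tau_0+\dots+\tau_{n-1}$. The following are equivalent:*

*(i) $\ell^1_0(G,\omega)$ is finitely generated;*

*(ii) $\sup_{n\ge1}T_n/\tau_n<\infty$;*

*(iii) $(\tau_n)_{n\ge1}$ is tail-preserving.*

*Proof.* Given a finite set $X$, choose $\kappa\ge1$ with $d_Y(e,x)\le\kappa$ for all $x\in X$. Applying (3) to each edge gives $d_Y\le\kappa d_X$. So, by Theorem B, (i) holds exactly when $d_Y(e,\cdot)/\omega$ is bounded.

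Let $|u|=n\ge1$. We claim that
$$T_n/\tau_1\le d_Y(e,u)\le T_n.$$
A shortest word for $u$ gives the upper bound. For the lower bound, any path from $e$ to $u$ contains, for each $0\le j<n$, an edge whose ends have word lengths $j$ and $j+1$. This edge has length $\tau_j$ or $\tau_{j+1}$. Its ends differ by a generator, so $\tau_j\le\tau_1\tau_{j+1}$. Its length is therefore at least $\tau_j/\tau_1$, which proves the claim. Since $G$ is infinite, every word length occurs, so (i) and (ii) are equivalent.

Interchanging the order of summation gives
$$\sum_{n\ge1}\tau_n\sum_{j>n}|z_j|=\sum_{j\ge1}(T_j-1)|z_j|.$$
Hence (ii) implies (iii). If (ii) fails, choose $j_1<j_2<\cdots$ with $T_{j_k}-1\ge2^k\tau_{j_k}$. Put $z_{j_k}=2^{-k}/\tau_{j_k}$, and put $z_j=0$ for all other $j$. Then $z_j\ge0$ and $\sum_j\tau_jz_j=1$, while the displayed sum is infinite. So (iii) fails. ∎

Condition (ii) holds for $\tau_n=c^n$ with $c>1$. It fails whenever $\tau_{n+1}/\tau_n\to1$, because each of the last $k$ terms of $T_n$ is then asymptotic to $\tau_n$, for every fixed $k$. This covers the weights $(1+n)^\alpha$ and $c^{n^\beta}$ with $0<\beta<1$ considered in [1, Corollary 1.9].
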